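\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}

\begin{document}

\title[Paramodular surfaces of odd conductor at most 500]{The semistable paramodular surfaces of odd conductor at most 500}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11F80, 11R16}
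\keywords{Abelian surface, conductor, isogeny class, stable lattice, cubic field}

\begin{abstract}
Exactly eight isogeny classes of semistable abelian surfaces over $\Q$ with endomorphism ring $\Z$ have odd conductor at most 500. In particular, the conductors 415 and 417, left open by Brumer and Kramer, do not occur. We also exclude sixteen more of their undecided conductors below 1000. Modularity is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\numberwithin{equation}{section}
An abelian surface $A_{/\Q}$ is {\em paramodular} if $\End_\Q A=\Z$. The conjecture of Brumer and Kramer \cite{BK1} attaches to its isogeny class a Siegel newform of weight 2 whose level is the conductor $N$ of $A$. To test the conjecture, one needs to list these isogeny classes without assuming that they are modular.

For semistable surfaces of odd conductor, this was begun in \cite{BK1}. By Proposition 1.7 there, together with \S8 for square conductors, an odd $N\le500$ is either one of eight values with known examples or one of 415, 417. The last two were predicted not to occur. Table 1 of that paper has fifty undecided odd $N<1000$. Later, building on work of Schoof \cite{Sc2}, the same authors proved that the isogeny class is unique for $N=277,349,461,797,971$, where $A[2]$ is irreducible and biconnected \cite{BK2}.

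Booker and Sutherland \cite{BS}, improving the method of \cite{FKL}, have classified surfaces of conductor at most 1500 assuming modularity and, in part of the range, GRH. Despite \cite{BCGP}, modularity is open even for the known surface of conductor 249, see \cite[\S1.7]{BS}. We prove the following without that hypothesis.

\begin{theo}\label{main}
There are exactly eight isogeny classes of semistable paramodular surfaces of odd conductor $N\le500$, one for each of
$$N=249,\ 277,\ 295,\ 349,\ 353,\ 389,\ 427,\ 461.$$
They are represented by the Jacobians in \cite[Table 2]{BK1}.
\end{theo}

\begin{theo}\label{more}
No semistable paramodular surface has conductor
\begin{gather*}
415,\ 417,\ 531,\ 535,\ 591,\ 649,\ 687,\ 695,\ 747,\\
749,\ 767,\ 847,\ 849,\ 885,\ 921,\ 963,\ 985,\ 993.
\end{gather*}
\end{theo}

Eight of these, including 415 and 417, follow from a criterion for infinite families.

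\begin{theo}\label{family}
Let $K$ be a complex cubic field with odd class number and squarefree discriminant $D\equiv5\,(8)$, and let $E$ be the associated two-dimensional $\F_2[G_\Q]$-module. Let $\epsilon>0$ be a fundamental unit and let $\delta>0$ generate an odd power of the different. View both in $\Z_2^\times$ by the unique embedding $K\to\Q_2$. Let $q\nmid 2D$ be a prime satisfying one of the following.
\begin{enumerate}[{\rm i)}]
\item $q\equiv3\,(4)$ and $\epsilon\equiv3\,(4)$.
\item $q\equiv5\,(8)$ has exactly one prime factor $\gq$ of degree one in $K$, the unit $\epsilon$ is not a square modulo $\gq$, and either $\epsilon\equiv1\,(4)$ or $\delta,\delta\epsilon\not\equiv1\,(8)$.
\item $q\equiv5\,(8)$ is inert in $K$, $\epsilon\equiv3\,(4)$ and $\delta,\delta\epsilon\not\equiv7\,(8)$.
\end{enumerate}
Then no paramodular surface of conductor $|D|q$ has $2$-torsion with constituents $\F_2,\F_2,E$.
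\end{theo}

We do not reach a classification for all odd $N<1000$. Thirty-two entries of \cite[Table 1]{BK1} are not treated here, the least being 547. Only 903 and 969 among them are expected to occur.

\section{Overview of the paper}
Throughout, $A$ is a semistable paramodular surface of odd conductor $N$. Outside the Appendix, $N$ is squarefree. We rely on the tables of \cite{BK1}, as stated in the Appendix, and take lists of cubic fields and their class numbers from \cite{An,ET}.

When $A[2]$ has constituents $\F_2,\F_2,E$, we single out in \S\ref{Pre} one lattice in the Tate module and write the Galois action on it in blocks. In \S\ref{Unr} and \S\ref{Ram}, we compare the positions in this lattice of the connected component at 2 and the toric line at a bad prime. This makes quantitative the mirages of \cite[\S6]{BK1}. Such use of lattices and block matrices goes back to \cite{Ri} and \cite{BC}.

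Uniqueness is proved in \S\ref{Rig}. As in the Faltings--Serre method \cite{BP}, two surfaces give a cocycle at the first level where their Tate modules differ. We show that the local conditions leave no room for it, much as \cite{Sc2} and \cite{BK2} exclude self-extensions. The Appendix assembles the proofs of Theorems \ref{main} and \ref{more}.

\section{Preliminaries}\label{Pre}\numberwithin{equation}{subsection}
\subsection{Basics}
Write $\cD_p\supset\cI_p$ for decomposition and inertia groups and $\Phi_p$ for a Frobenius. For odd $p$, let $\sigma_p\in\cI_p$ generate the maximal pro-2 quotient. Let $\chi$ be the 2-adic cyclotomic character, $\chi_d$ the character of $\Q(\sqrt d)$, $q^*=(-1)^{(q-1)/2}q$ and $\ord=\ord_2$.

The space $V=T_2(A)\otimes\Q$ is irreducible \cite{Fa} and has a symplectic form $\lr{\,,\,}$ with multiplier $\chi$, which we may rescale. Finite subquotients of a stable lattice $T$ prolong to finite flat group schemes over $\Z[1/N]$. A bar denotes reduction modulo 2. Let $T^\mu\subseteq T^0$ be the multiplicative and connected parts at 2. Then $\cI_2$ acts by $\chi$ on $T^\mu$ and trivially on $T/T^0$. If $\cI_2$ acts on $\bar T$ through a 2-group, then $A$ is ordinary and $T^\mu=T^0$ has rank 2.

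By \cite{Gr}, for $p\,\|\,N$ there are $z_p\in V$ and $\kappa\in\Q_2^\times$ with
\begin{equation}\label{mono}
\sigma_p=1+\kappa\lr{\,\cdot\,,z_p}z_p,\qquad \Phi_pz_p=\pm p\,z_p.
\end{equation}
By {\em Fontaine's bound} \cite{Fo}, the upper ramification groups $\cI_2^u$ with $u>1$ act trivially on a finite flat group scheme killed by 2. Thus, if $k/\Q_2$ is tame and $\sqrt x$ lies in the field of points over $k$, with $x\in k^\times$, then $x$ has even valuation.

We identify a symplectic space of dimension 4 over $\F_2$ with the even subsets of $\{1,\dots,6\}$ modulo complements. Then ${\rm Sp}_4(\F_2)=\cS_6$ and transvections are transpositions.

\subsection{The cubic field}\label{cubic}
Until \S\ref{Rig}, the constituents of $A[2]$ are $\F_2,\F_2,E$, where $E$ has image $\cS_3$ and conductor $N_E$. Put $N=N_EQ$. A non-zero $e\in E$ is defined over a cubic field $K$ of discriminant $D=\pm N_E$ or $\pm4N_E$. The notation $q=\gq\gq'$ means that $\gq,\gq'$ are primes of $K$ of degrees 1 and 2.

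Since $E\oplus\F_2$ is the permutation module of $K$, we have
$${\rm Ext}^1(E,\F_2)=H^1(\Q,E)=\ker(\Nm\colon K^\times/K^{\times2}\to\Q^\times/\Q^{\times2}).$$
In an extension $W$ of class $\alpha$, the two preimages of $e$ are defined over $K(\sqrt\alpha)$. With $\mathfrak d$ the different of $K$, define subsets of $K^\times/K^{\times2}$ by
$$H=\{\alpha\mid(\alpha)=\mathfrak a^2,\ \Nm\alpha>0\},\qquad
\Delta=\{\gamma\mid(\gamma)=\mathfrak d\mathfrak a^2,\ D\Nm\gamma<0\},$$
where $\mathfrak a$ runs over fractional ideals. Thus $\Delta$ is a coset of $H$.

Suppose that $W$ is unramified outside $2N$, satisfies Fontaine's bound and is fixed by $\sigma_p^2$ for $p\mid N_E$. Then $\alpha$ has even valuation at the ramified primes over $N_E$ and at the tame primes over 2. As $\Nm\alpha$ is a square, it has even valuation at all primes not dividing $Q$. For the same reason, its valuation is even at an inert $q$, and at $\gq$ when $q=\gq\gq'$.

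\subsection{The standard lattice}
\begin{lem}\label{std}
There are an integer $n\ge1$ and a stable lattice $T=B\perp M$, with $M$ unimodular of rank $2$ and $\lr{B,B}=2^n\Z_2$, on which $g\in G_\Q$ acts by
$$\begin{bmatrix}a(g)&b(g)\\2^nc(g)&d(g)\end{bmatrix},\qquad a,b,c,d\text{ integral}.$$
Moreover $\det d\equiv\chi\,(2^n)$, $\bar T/\bar B=E$ and $\bar T$ has no trivial quotient.
\end{lem}

\begin{proof}
The image of $G_\Q$ is an extension of $\cS_3$ by a pro-2 group, so it contains an element $h$ of order 3. Then $V=\ker(h-1)\perp\ker(h^2+h+1)$ and every stable lattice splits accordingly. The second summand has rank one over $\Z_2[\mu_3]$, so is a multiple of a fixed lattice $M$. Scale the form to be unimodular on $M$ and let $T=B\perp M$ be the smallest stable lattice containing $M$. Its dual is stable and contains $M$, so equals $2^{-n}B\perp M$ with $n\ge0$. This gives the shape of the matrix. Every stable lattice has a multiple between $T$ and its dual, so $n=0$ would make $\bar T$ irreducible. Evaluating the form on $M$ gives $\det d$. A trivial quotient would kill $M$, which generates $T$.
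\end{proof}

Thus $a$ and $d$ are representations modulo $2^n$. Put $[x,y]=2^{-n}\lr{x,y}$ on $B$. For primitive $x\in B$, define
$$s(x)=\min\big(n,\ \min_g\ord\,[a(g)x,x]\big).$$
If $s(x)<n$, put $\psi_x(g)=2^{-s(x)}[a(g)x,x]\bmod2$. The condition $s(x)\ge1$ means that $G_\Q$ fixes $\bar x$, and it holds for some $x$. For such $x$, let $\alpha_x$ be the class of $\bar T/\lr{\bar x}$. Its Kummer character, on the stabilizer of $\bar m\in E$, is $[b(g)m,x]\bmod2$.

\begin{lem}\label{entries}\hfill
\begin{enumerate}[{\rm i)}]
\item $\psi_x$ is a non-trivial character $\chi_d$ with $d\mid Q$, where $d$ may be negative.
\item $\alpha_x\ne1$. If $G_\Q$ acts trivially on $\bar B$, the three $\alpha_x$ are distinct.
\item If $K$ is totally real and complex conjugation is non-trivial on $\bar B$, then $\alpha_x$ is totally positive.
\item If $s(x)=n$ and $x,w$ is a basis of $B$, then $U=T+2^{-n}\Z_2x$ is stable and self-dual. The vector $\bar w\in\bar U$ is fixed and $\bar w^\perp=\bar T/\lr{\bar x}$. If $\bar w=\{5,6\}$, then $G_\Q$ acts through $\cS_4\times\cS_2$. The character $\nu$ to $\cS_2$ is $\chi_d$ for some $d\mid Q$, and is trivial on the stabilizer of any vector outside $\bar w^\perp$.
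\end{enumerate}
\end{lem}

\begin{proof}
For $p\mid N_E$, take $z_p$ primitive in $T$. Since $\sigma_p$ moves $E$, the $M$-component of $z_p$ is primitive and $\kappa$ is a unit. So $B/2^nB$ is unramified at $p$. Now $\psi_x$ gives the action on its subquotient $B'/2B'$, where $B'=\Z_2x+2^{s(x)}B$, and Fontaine's bound yields (i). For (ii), $\bar T$ has no trivial quotient and $\alpha_x$ is multiplicative in $\bar x$. In (iii), complex conjugation $\sigma$ is trivial on $E$ and $(\sigma-1)^2\bar T=0$, so $(\sigma-1)\bar T\subseteq\lr{\bar x}$. In (iv), $\sigma_p$ is a transposition moving $E$ for $p\mid N_E$, so lies in $\cS_4$. A vector outside $\bar w^\perp$ is a pair meeting $\{5,6\}$ once. The rest is read from the matrix.
\end{proof}

For $q\mid Q$, take $z_q=v+v'$ primitive in $T$, with $v\in B$ and $v'\in M$, and put $k=-\ord\kappa$. By (\ref{mono}),
\begin{equation}\label{frob}
(a(\Phi_q)\mp q)v=-b(\Phi_q)v',\qquad(d(\Phi_q)\mp q)v'=-2^nc(\Phi_q)v.
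\end{equation}

\begin{lem}\label{toric}
Let $Q=q$ be prime. If $k\le0$, then $\sigma_q$ is trivial on $\bar T$ and on $B/2^nB$. If $k\ge1$, the following hold.
\begin{enumerate}[{\rm i)}]
\item $v$ is primitive, $v'\in2^kM$ and $k\le n$. Also $d(\sigma_q)\equiv1\,(2^k)$, $(\sigma_q-1)\bar T\subseteq\lr{\bar v}$ and $a(\sigma_q)x=x+2^n\kappa[x,v]v$.
\item Either $s(v)=n$ or $\psi_v=\chi_{-1}$. If $q\equiv3\,(4)$, then $s(v)\ge k$.
\item If $s(v)\ge1$, then $\alpha_v\in H$. Suppose also that $q=\gq\gq'$ and $\alpha_v$ is not a square at $\gq$. Then $k<n$, and $\ord\,[a(\Phi_q)v,v]=k$ if $\sigma_q$ is non-trivial on $\bar T$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=0$, then $v'\in2M$ because $E$ is unramified at $q$. The first claim follows. The inclusion $\kappa\lr{T,z_q}\subseteq\Z_2$ gives (i). Hence $\psi_v$ and $\alpha_v$ are unramified at $q$. By (\ref{frob}), $2^k$ divides $[a(\Phi_q)v,v]$, which gives (ii).

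If $k=n$, then $2^{-n}\lr{\,\cdot\,,z_q}$ splits $\bar T/\lr{\bar v}$ over $\cD_q$. So $k<n$ in (iii). If $\sigma_q$ moves $\bar T$, then $v'=2^km$ with $m$ primitive. By (\ref{frob}), $\Phi_q$ fixes $\bar m$ and $[a(\Phi_q)v,v]=-2^k[b(\Phi_q)m,v]$. The last bracket is odd by hypothesis.
\end{proof}

When $n\ge2$, the two cyclic subgroups of order 4 in $M/4M$ above $\bar m\in E$ are defined over a field $K(\sqrt\beta)$. The Kummer character of $\beta$ is $\frac12\lr{d(g)m,m}\bmod2$.

\begin{lem}\label{beta}
If $M/4M$ is unramified at the primes dividing $Q$ and $\beta$ has even valuation above $2$, then $\beta\in\Delta$.
\end{lem}

\begin{proof}
Let $p\mid N_E$. Then $d(\sigma_p)$ fixes the $M$-component $m_p$ of $z_p$, while $\frac12\lr{d(\sigma_p^2)m,m}$ is odd for $\bar m\ne\bar m_p$. So $\beta$ has odd valuation exactly at the ramified prime over $p$. Let $\sigma$ be complex conjugation. If $D<0$, then $d(\sigma)$ fixes a primitive vector $m+d(\sigma)m$ modulo 4, so $\Nm\beta>0$. If $D>0$, write $d(\sigma)=1+2X$. The sum of $\lr{Xm,m}$ over the three $\bar m$ is congruent to $\tr X$, which is odd. So $\Nm\beta<0$.
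\end{proof}

\section{When $E$ is unramified at 2}\label{Unr}
Here $D\equiv5\,(8)$, so $2=\lambda\lambda'$ with $K_\lambda=\Q_2$. Let $e_0$ be the non-zero vector of $E$ fixed by $\cD_2$. For $\alpha$ of even valuation at $\lambda$, let $\alpha_\lambda\in(\Z/8)^\times$ be its class there. If $K$ is totally real, we assume that no element of $\Delta$ is totally negative.

\subsection{The connected component as a graph}
Say that $A$ is {\em in graph position} if $\bar T^0=\bar B$.

\begin{lem}\label{graph}
Suppose that $A$ is not in graph position. Then $(\alpha_x)_\lambda\equiv1\,(4)$ whenever $\alpha_x$ is defined. If $Q$ is a prime $\equiv\pm3\,(8)$, then some $K(\sqrt{\alpha_x})/K$ is unramified above $2$ and split at $\lambda$.
\end{lem}

\begin{proof}
The image of $\bar T^0$ in $E$ contains $e_0$, so $e_0$ has a lift fixed by $\cI_2$. This is the first claim. If $\bar T^0\cap\bar B=0$, then $\bar T$ splits over $\cD_2$. Otherwise $\bar T^0\cap\bar B=\lr{\bar x}$, and $s(x)\ge1$ because none of $\chi_{-1},\chi_{\pm Q}$ is trivial on $\cD_2$. Now $(\cI_2-1)\bar T\subseteq\lr{\bar x}$, and $\bar T^0/\lr{\bar x}$ provides a lift of $e_0$ fixed by $\cD_2$.
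\end{proof}

Assume graph position until Proposition \ref{two} has been proved. Then $T^0$ is the graph of a map $\phi\colon B\to2M$. Since $T^0$ is isotropic, $\lr{\phi x,\phi y}=-\lr{x,y}$, so $n\ge2$. The action of inertia on $T^0$ and $T/T^0$ gives
\begin{equation}\label{inert}
a=\chi-b\phi,\qquad d=1+\phi b,\qquad\tr(\phi b)\equiv\chi-1\ (4)\qquad\text{on }\cI_2.
\end{equation}
Hence $\phi B\not\subseteq4M$, and there are bases with $\phi b_1=2m_1$ and $\phi b_2=2^{n-1}m_2$. Also $\cI_2$ acts on $M/4M$ through its action on $\bar T$, so $\beta$ has even valuation above 2.

\begin{lem}\label{loc}
We may take $\bar m_1=e_0$. Then, on $\cD_2$,
$$[ab_2,b_2]\equiv2^{n-2}\lr{dm_2,m_2}\ (2^{n-1}),\qquad\lr{dm_1,m_1}\equiv2^{n-2}[ab_1,b_1]\ (4).$$
In particular, $s(b_2)\le n-2$ and $\psi_{b_2}$ is unramified at $2$. It is non-trivial on $\cD_2$ exactly when $s(b_2)=n-2$.
\end{lem}

\begin{proof}
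If $\phi x=2^im$ and $g\in\cD_2$, then $\lr{g(x+\phi x),x+\phi x}=0$ reads
$$2^{n-2i}[ax,x]+2^{n-i}\big([bm,x]+\lr{cx,m}\big)+\lr{dm,m}=0.$$
Taking $x=b_2$ gives the first congruence. Taking $x=b_1$ shows that $\bar m_1=e_0$ and gives the second when $n\ge3$. When $n=2$, choose the bases with $\bar m_1=e_0$. Then $\cD_2$ fixes $\bar b_1$, and $\lr{gb_1,gm_1}=0$ shows that $[bm_1,b_1]+\lr{cb_1,m_1}$ is even. Finally, $\lr{dm_2,m_2}\bmod2$ is the unramified quadratic character.
\end{proof}

The next proof uses a ternary form familiar from 2-descent on elliptic curves.

\begin{lem}\label{trace}
If $n\ge3$, $s(b_2)\ge1$ and $M/4M$ is unramified at the primes dividing $Q$, then $\alpha_{b_2}\notin H$.
\end{lem}

\begin{proof}
We have $\phi y\equiv2[y,b_2]m_1\,(4)$ for $y\in B$. So (\ref{inert}) gives $\frac12\lr{dm,m}\equiv[bm,b_2]\,(2)$ on $\cI_2$ for $\bar m\ne e_0$. Thus $K(\sqrt\gamma)/K$ is unramified at $\lambda'$, where $\gamma=\beta\alpha_{b_2}$.

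If $\alpha_{b_2}\in H$, then $\gamma\in\Delta$, say $(\gamma)=\mathfrak d\mathfrak a^2$. The form ${\rm Tr}(x^2/\gamma)$ on $\mathfrak a$ is integral, indefinite and of determinant $-1$. It is isotropic at all places other than 2, so also at 2 by Hilbert reciprocity. But in $K_{\lambda'}=\Q_2(\sqrt{-3})$, the class of $\gamma$ is $1$ or $-1+2\sqrt{-3}$. The form on $K_{\lambda'}$ is then $2x^2-6y^2$ or $-2x^2-2y^2$. So the ternary form over $\Q_2$ is $2x^2-6y^2+3z^2$ or $-2x^2-2y^2-z^2$. Both are anisotropic.
\end{proof}

\subsection{One additional prime}
\begin{lem}\label{key}
Let $Q=q$ be prime. Then $k\ge1$. Put $i=1+\ord\,[v,b_2]$.
\begin{enumerate}[{\rm i)}]
\item $k\ge2i$. If $q\equiv\pm3\,(8)$, then $k=2i$ and $s(b_2)=n-2$.
\item If $s(v)\ge1$, the minimum of $\ord\,[av,v]$ on $\cI_2$ is $i$ when $(\alpha_v)_\lambda\equiv3\,(4)$ and is larger otherwise.
\item If $q\equiv3\,(4)$, then $(\alpha_v)_\lambda\equiv1\,(4)$.
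\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{loc}, $\psi_{b_2}=\chi_{q^*}$. So $k\ge1$ and
$$s(b_2)=\ord\,[a(\sigma_q)b_2,b_2]=n-k+2(i-1),$$
which gives (i). We claim that $\phi v=2^im$ with $\bar m=e_0$. For $n\ge3$, this follows from $i\le n/2<n-1$. For $n=2$, both $\sigma_q$ and $\Phi_2$ move $\bar B$, so their fixed vectors $\bar v$ and $\bar b_1$ agree. Now $[av,v]=-2^i[bm,v]$ on $\cI_2$, whence (ii). In (iii), $s(v)\ge k>i$ by Lemma \ref{toric}(ii).
\end{proof}

\begin{prop}\label{two}
Let $Q=q\equiv\pm3\,(8)$ be prime. Then $k=2$, $i=1$, $s(v)\ge1$ and $\beta\in\Delta$.
\begin{enumerate}[{\rm i)}]
\item If $n=2$, then $G_\Q$ acts on $\bar B$ through $\chi_{q^*}$, and $\beta_\lambda=\pm1$ with $\beta_\lambda\equiv(\alpha_v)_\lambda\,(4)$.
\item If $n\ge3$, then $\alpha_{b_2}$ has odd valuation at a prime over $q$, and $\beta_\lambda=1$.
\end{enumerate}
\end{prop}

\begin{proof}
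Since $k\ge2$, the module $M/4M$ is unramified at $q$ and $\beta\in\Delta$.

Let $n=2$. Then $k=2$, $i=1$ and $\bar v=\bar b_1$, so we may take $b_1=v$. The character $\frac12[av,v]\bmod2$ is trivial or $\chi_{-1}$, and Lemma \ref{key}(ii) decides which. By Lemma \ref{loc}, it restricts to the character of $\beta_\lambda$.

Let $n\ge3$. Then $s(b_2)\ge1$, and Lemma \ref{trace} shows that $\bar T/\lr{\bar b_2}$ ramifies at $q$. So $\bar v\ne\bar b_2$, $i=1$ and $k=2<n$. Therefore $\bar B$ is unramified at every prime, hence trivial, and Lemma \ref{loc} gives $\beta_\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Here $H=\{1,\epsilon\}$ and $\Delta=\{\delta,\delta\epsilon\}$.

i) If $k\le0$, every $\alpha_x$ is $\epsilon$. If $k\ge1$, then $\alpha_v=\epsilon$ by Lemma \ref{toric}. So $A$ is in graph position by Lemma \ref{graph}, and Lemma \ref{key}(iii) is contradicted.

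ii) As $\Nm\epsilon=1$, the unit $\epsilon$ is not a square modulo $\gq'$ either. By reciprocity, no quadratic extension of $K$ is unramified at all places other than $\gq'$. So $A$ is in graph position and $\alpha_v=\epsilon$. Lemma \ref{toric}(iii) gives $n\ge3$. Hence $\beta_\lambda=1$, $\sigma_q$ moves $\bar T$ and $\ord\,[a(\Phi_q)v,v]=2$. Thus $s(v)\le2$ and $\psi_v=\chi_{-1}$. This character is trivial on $\Phi_q$, so $s(v)=1$. It is non-trivial on $\cI_2$, so $\epsilon\equiv3\,(4)$ by Lemma \ref{key}(ii). Both alternatives fail.

iii) Every $\alpha_x$ is $\epsilon$, so $A$ is in graph position. Proposition \ref{two} gives $n=2$ and $\beta_\lambda=-1$, contrary to hypothesis.
\end{proof}

\section{When $E$ ramifies at 2}\label{Ram}\numberwithin{equation}{section}
\begin{lem}\label{wild}
Suppose that $2=\lambda_1\lambda_2^2$ in $K$. Then either some $K(\sqrt{\alpha_x})/K$ is unramified above $2$, or $G_\Q$ acts on $\bar B$ through a non-trivial character which is trivial on $\cD_2$.
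\end{lem}

\begin{proof}
The image of $\bar T^0$ in $E$ is the line $(\cI_2-1)E$, so $\bar T^0\cap\bar B$ is a line $\lr{\bar x}$. If $s(x)=0$, use $\psi_x$. Otherwise, every plane of $\bar T/\lr{\bar x}$ containing $\bar T^0/\lr{\bar x}$ is $\cI_2$-stable, so $\bar T/\lr{\bar x}$ splits over $\cI_2$.
\end{proof}

Now let $2=\lambda^3$. Then $E$ is biconnected and $T^\mu$ has rank one. Choosing $h$ in the image of $\cI_2$, we get $T^\mu=\Z_2u$ and $T^0=\Z_2u\oplus M$ for a basis $u,w$ of $B$.

\begin{lem}\label{tame}
Let $2=\lambda^3$ and let $Q$ be $1$ or a prime $q\equiv\pm3\,(8)$. Then $s(u)=n$, and $K(\sqrt{\alpha_u})/K$ is unramified at all finite primes. For $U=T+2^{-n}\Z_2u$, the character $\nu$ is trivial. If $Q=q$ and $k\ge1$, then $2j>k$, where $j=\ord\,[v,u]$.
\end{lem}

\begin{proof}
No non-trivial $\chi_d$ with $d\mid Q$ is trivial on $\cD_2$. So $s(u)=n$ and $\nu=1$. The image of $M$ splits $\bar T/\lr{\bar u}$ over $\cD_2$. If $k\ge1$, then $n\le\ord\,[a(\sigma_q)u,u]=n-k+2j$. So $2j\ge k$, $\bar v=\bar u$ and $\alpha_u$ is unramified at $q$. If $2j=k$, then $2^{-j}z_q$ reduces to $\bar w$ in $\bar U$ and $\sigma_q$ acts as $(5\,6)$, contrary to $\nu=1$.
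\end{proof}

Write the Frobenius polynomial of $A$ at 2 as $(X^2-t_1X+2)(X^2-t_2X+2)$. The integers $t=t_1+t_2$ and $P=t_1t_2$ satisfy the Weil bounds
\begin{equation}\label{weil}
|t|\le5,\qquad2\sqrt2\,|t|-8\le P\le t^2/4.
\end{equation}

\begin{prop}\label{788}
If $D=788$, then $Q$ is neither $3$ nor $5$.
\end{prop}

\begin{proof}
Here $K=\Q(y)$ with $y^3-4y^2-2y+2=0$, the class number is one and $H=\lr{1+y,1-2y}$. The unit $1-2y=(1+y^2)^2-4y^2(1+y)$ is a square at $\lambda$ and has mixed signs. The extension $K_\lambda(\sqrt{1+y})/\Q_2$ has upper break $5/3$. So any $\alpha_x$ in $H$ equals $1-2y$.

If $\sigma_q$ were trivial on $\bar T$, then $\bar B$ would have character $\chi_{-1}$ by Lemma \ref{entries}(i),(ii), contradicting (iii). So $k\ge1$ and $\alpha_v=\alpha_u=1-2y$. We have $q=\gq\gq'$, with $y\equiv1\,(\gq)$ for $q=3$ and $y\equiv2\,(\gq)$ for $q=5$. In both cases $1-2y$ is not a square at $\gq$, so $\ord\,[a(\Phi_q)v,v]=k<n$. As $a$ is triangular modulo $2^n$ with odd diagonal entries, $k\ge j+1$. Together with $2j>k$, this gives $j\ge2$.

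The character of $G_\Q$ on $B/(\Z_2u+2^nB)$ ramifies only at $q$, and its value at $\sigma_q$ is $1$ modulo $2^{n-k+j}$. So it is trivial modulo 8. Hence the unit root of Frobenius at 2 is $1$ modulo 8, and we may take $t_1\equiv3\,(8)$ with $t_2\in2\Z_2$. If $t_2\equiv2\,(4)$, then $(t,P\bmod8)$ is $(1,2)$, $(-3,6)$ or $(5,6)$. All three violate (\ref{weil}), so $4\mid t_2$.

The biconnected 2-divisible group with Tate module $T^0/T^\mu\simeq M$ has Honda system $(\Z_2[F]/(F^2-t_2F+2),\Z_2)$. By Fontaine's classification \cite[\S2]{BK2}, its 4-torsion depends only on $t_2\bmod4$, and so is that of $Y^2=X^3+\frac14$. For a curve $Y^2=f(X)$ one has $\beta=f'(\theta)$, with $\theta$ a root of $f$. So $3\beta$ is a square at $\lambda$. By Lemma \ref{beta}, $\beta\in\delta H$ with $\delta=3y^2-8y-2$. But $y^3=-2(1+y)(1-2y)$ gives
$$3\delta/y^2\equiv1+y\ (\lambda^2),\qquad3(1+y)\delta/y^2\equiv1+2y^2\ (4),$$
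and neither is a square at $\lambda$.
\end{proof}

\section{Rigidity}\label{Rig}\numberwithin{equation}{subsection}
\subsection{Comparing two surfaces}
Let $A,A'$ have the same conductor, and identify self-dual stable lattices for both with one symplectic lattice $U$. Say that they {\em agree to level $m\ge1$} if the representations $\rho,\rho'$ and the two multiplicative parts at 2 agree modulo $2^m$. If this can be arranged for every $m$, the traces are equal and $A,A'$ are isogenous \cite{Fa}.

At level $m$, write $\rho'\equiv(1+2^m\xi)\rho\bmod2^{m+1}$. Then $\xi$ is a cocycle with values in $\mathfrak{sp}(\bar U)$, the space of symmetric forms $\xi_g(x,y)=\lr{\xi_gx,y}$. Conjugating $\rho'$ by a similitude congruent to 1 modulo $2^m$, we may add to $\xi$ the coboundary of any element of $\mathfrak{gsp}(\bar U)$. On the stabilizer of an unordered pair $\{x,y\}$, the map $g\mapsto\xi_g(x,y)$ is a character. Let $\xi[x,y]$ be its Kummer class in the field of definition of the pair. Coboundaries from $\mathfrak{sp}$ do not change it.

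\begin{lem}\label{cond}
Fix an odd prime $p$ ramified in $\bar U$. We may assume the following.
\begin{enumerate}[{\rm i)}]
\item $\xi_g(\bar U^\mu,\bar U^0)=0$ for $g\in\cD_2$, and $\xi_g(\bar U^\mu,\bar U)=0$ for $g\in\cI_2$.
\item $\xi$ vanishes on $\cI_2^u$ for $u>1$.
\item For each odd $r$ ramified in $\bar U$, we have $\xi_{\sigma_r^2}=0$ and $\xi_{\sigma_r}(\bar z_r^\perp,\bar z_r^\perp)=0$, with $z_r$ primitive in $U$. Every $\xi[x,y]$ has even valuation above $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The stable lattice $\{(x,x')\mid x\equiv x'\,(2^m)\}$ for $\rho\oplus\rho'$ reduces to the self-extension of $\bar U$ defined by $\xi$. This is therefore finite flat at 2, whence (ii).

In (\ref{mono}) for $r$, the units $\kappa$ and the vectors $z_r$ of $A$ and $A'$ may be taken congruent modulo $2^m$. This gives the first part of (iii). It implies that $\xi_{\sigma_p}(x,\sigma_px)$ is independent of $x\notin\bar z_p^\perp$. The coboundary of an element of $\mathfrak{gsp}$ outside $\mathfrak{sp}$ changes this value by $\lr{x,\sigma_px}=1$, so we may make it zero. The rest of (iii) follows. Finally, conjugate by a symplectic matrix congruent to 1 modulo $2^m$ to make the multiplicative parts equal. This gives (i).
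\end{proof}

\begin{Rem}\label{ordsq}
If $A$ is ordinary, $g\mapsto\xi_g(x,y)$ is a character of the whole of $\cI_2$ by (i). By (ii), it belongs to a unit of $\Q_2^{nr}$. So above 2, after unramified extension, $\xi[x,y]$ is a square times a unit congruent to 1 modulo 2.
\end{Rem}

\begin{Rem}\label{S4}
Suppose that $G_\Q$ acts on $\bar U$ as $\cS_4$, fixing 5 and 6, and put $f_i=\{i,6\}$ and $\bar w=f_5$. The ten values $\xi(f_i,f_j)$, $i<j\le5$, identify $\mathfrak{sp}$ with a permutation module. By Shapiro's lemma, the class of $\xi$ is determined by
$$x_\xi=\xi[f_i,f_j]\in K_6^\times/K_6^{\times2},\qquad y_\xi=\xi[f_i,f_5]\in K_4^\times/K_4^{\times2}\qquad(i\ne j,\ \ i,j\le4),$$
where $K_4$ is the quartic field and $K_6\supset K$ is its field of pairs.

Suppose further that $\rho\equiv\rho'\,(2^{m+1})$. Let a decomposition group act irreducibly on $E$ and have eigenvectors $z$ for $\rho$ and $z+2^mz'$ for $\rho'$, with $\bar z\notin\bar w^\perp$. Then $\bar z'\in\F_2\bar z+\F_2\bar w$. Conjugating by $1+2^m\lr{\,\cdot\,,w}w$ if necessary, we make the two lines agree modulo $2^{m+1}$ without changing $\rho'$ modulo $2^{m+1}$.
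\end{Rem}

\subsection{Conductors 249 and 295}
\begin{prop}\label{249}
Let $K$, $E$, $\epsilon$ be as in Theorem {\rm\ref{family}}, with $p=-D$ prime and $\epsilon\equiv\pm3\,(8)$. Let $q\equiv\pm3\,(8)$ be inert in $K$. Then at most one isogeny class of conductor $pq$ has constituents $\F_2,\F_2,E$.
\end{prop}

\begin{proof}
Every $\alpha_x$ is $\epsilon$. By Lemma \ref{graph} and Proposition \ref{two}, $A$ is in graph position and $n=2$. So $U=L\perp M$, with $L=\frac12B$, is stable and self-dual. The module $\bar U$ is $\bar L\perp E$, where $\bar L$ is the extension given by $\chi_{q^*}$. The subspace $\bar U^0$ is the graph of one of two $\cD_2$-isomorphisms $\bar L\to E$, and an automorphism of $\bar L$ exchanges them. So any two surfaces agree to level 1.

Suppose that they agree to level $m$. Use the basis $l_1=\frac12b_1$, $l_2=\frac12b_2$, $m_1$, $m_2$, in which $U^0$ is the diagonal and $\bar z_q=\bar l_1$. On $\bar U$, the group $\cI_2$ is trivial and $\Phi_2$ acts by $1+\mathbf e$ in each block, with $\mathbf e=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Write
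$$\xi=\begin{bmatrix}X&Y\\Y+\tr Y&Z\end{bmatrix},\qquad\tr X=\tr Z=0,\qquad\pi(\xi)=X+Z+\tr Y.$$
Lemma \ref{cond}(i) says that $\pi(\xi)=0$ on $\cD_2$ and $X=Y=Z$ on $\cI_2$. By \S\ref{cubic}, each class in $H^1(\Q,E)$ met below lies in $H=\{1,\epsilon\}$.

The trace zero endomorphisms of $E$ modulo scalars form a copy of $E$, in which $Z$ has class $\xi[e_0,e_0]$. Also $\xi[\bar l_1,\bar l_1]=\pm1$ by Lemma \ref{cond}. On $\cD_2$, these two characters are the lower left entries of $Z$ and $X$, so they are equal. As $\epsilon\equiv\pm3\,(8)$, both classes are trivial. Thus $X$ takes values in $\F_2[\mathbf e]$ and, up to a coboundary, $Z$ is scalar. In particular, $Y$ is scalar on $\cI_2$.

The second row of $Y$ is a cocycle. If its class were $\epsilon$, then $\epsilon\equiv1\,(4)$, because the row kills $e_0$ on $\cI_2$. The cocycle $bd^{-1}\bmod2$ also has second row of class $\alpha_v=\epsilon$, and its trace on $\cI_2$ is $\chi_{-1}$ by (\ref{inert}). So $Y-bd^{-1}$ would be cohomologous to a cocycle with zero second row, whose first row has class $3$ modulo 4 at $\lambda$. There would be no such class in $H$. Hence the second row is a coboundary and $\xi$ vanishes on $\cI_2$. The first row now gives an everywhere unramified class, which is trivial. So we may assume $Y=0$.

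By Lemma \ref{cond}(iii), the character $Z$ is unramified everywhere and the homomorphism $X$ is unramified outside $q$. So $Z=0$ and $X\in\chi_{q^*}\F_2[\mathbf e]$. The cocycle $\chi_{q^*}(1+\mathbf e)$ is the coboundary of the transpose of $\mathbf e$. Since $\pi(\xi)$ is still a coboundary on $\cD_2$, its value at $\Phi_2$ is $0$ or $1+\mathbf e$. Thus $\xi$ is a coboundary and we may assume $\rho\equiv\rho'\,(2^{m+1})$.

The two connected parts then differ modulo $2^{m+1}$ by $2^mW$, where $W$ has trace zero and commutes with $\Phi_2$. So $W\in\F_2[\mathbf e]$ and ${\rm diag}(W,0)$ commutes with $G_\Q$. Conjugating by a lift of $1+2^m{\rm diag}(W,0)$ gives agreement to level $m+1$.
\end{proof}

\subsection{Conductor 353}
The sextic for this conductor in \cite[Table 2]{BK1} is $g\bar g$, where $g=x^3+(1+2i)x^2+1$. On polynomials and their roots, a bar here means complex conjugation. We have $g(-x^2)=h(x)h(-x)$ with
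$$h=x^3+ix^2-(1+i)x+1,\qquad{\rm disc}\,h=-17-8i.$$
The Galois group is $\cS_3\wr\cS_2$. Let $h(\gamma)=0$, let $k_6=\Q(i,\gamma)$ and let $k_9$ be the real subfield of $\Q(i,\gamma,\bar\gamma)$.

\begin{lem}\label{fields}
The field $k_6$ has class number one, and a unit which is a square modulo $2$ is a square. The field $k_9$ has odd narrow class number.
\end{lem}

\begin{proof}
The Minkowski bound of $k_6$ is less than 5 and $\varpi=1+i$ is inert, so there is no prime of smaller norm. Let $z^3+z^2+1=0$ in $\F_8$. The units modulo 2 and squares are the classes $1+\varpi s$ with $s\in\F_8$. The units $i,\gamma,\gamma-1$ give $s=1,z^3,z^6$, which are independent. As the unit rank is 2, the first assertion follows.

The inertia groups at 2 and 353 each act on the nine pairs $\{\gamma_j,\bar\gamma_l\}$ with three orbits of length 2. So $|d_{k_9}|=4^3\cdot353^3$ and the root discriminant is below 11.22. There are three real places. Poitou's unconditional inequality \cite{Po}, with Tartar's function and $y=0.6$, shows that a field of degree 18 with six real places has root discriminant above 11.5. So the class number is odd.

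The identity $h(x)-x^3\bar h(1/x)=x^2-x$ shows that $\gamma\bar\gamma-1$ is a unit. For $h_1(x)=h(x-i)$, we have $h_1(0)=i$ and $h_1(x)-ix^3\bar h_1(1/x)=x^2-ix$, so $(\gamma+i)(\bar\gamma-i)-1$ is a unit too. At $\gamma\approx-1.19-0.76i$, $0.38-0.67i$, $0.81+0.43i$, their signs are $(+,-,-)$ and $(+,-,+)$. With $-1$, all signatures occur.
\end{proof}

\begin{prop}\label{353}
Surfaces of conductor $353$ with this $2$-torsion module are isogenous.
\end{prop}

\begin{proof}
The stable lattice $U$ is unique up to scaling, so is self-dual. We have $\bar U=E_1\perp E_2$, where the non-zero vectors of $E_1$ and $E_2$ correspond to the roots of $h$ and $\bar h$. The group $\cI_2$ acts through an involution exchanging $E_1$ and $E_2$. Hence $U^\mu=U^0=(\cI_2-1)U$, and it suffices to show that $\xi$ is a coboundary.

The pairs of symmetric forms on $E_1$ and $E_2$ make up the permutation module of $k_6$. The pairings $E_1\times E_2\to\F_2$ are a direct summand of that of $k_9$. So the class of $\xi$ is determined by $\xi[e,e']$ in $k_6$, for distinct non-zero $e,e'\in E_1$, and by $\xi[e_1,e_2]$ in $k_9$, for non-zero $e_j\in E_j$.

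The first is trivial by Remark \ref{ordsq} and Lemma \ref{fields}. Since $E_1$ maps onto $\bar U/\bar U^0$, it follows that $\xi$ vanishes on $\cI_2\cap G_{\Q(i)}$. For $g\in\cD_2$, the linear form $x\mapsto\xi_g(x,x)$ factors through $\bar U/\bar U^0$. On $\cI_2$ this defines a $\Phi_2$-equivariant homomorphism to the dual of $\bar U/\bar U^0$, with image of order at most 2. As $\Phi_2$ has order 3 there, the image is zero. So $\xi_g(e_1,ge_1)=\xi_g(e_1,e_1)=0$ for $g\in\cI_2$. Thus $\xi[e_1,e_2]$ defines an extension of $k_9$ unramified at all finite primes, and is trivial.
\end{proof}

\subsection{Conductor 389}
\begin{prop}\label{389}
Surfaces with $N=389$ and $D=1556$ are isogenous.
\end{prop}

\begin{proof}
Let $r_1,\dots,r_4$ be the roots of $x^4-x^3-x^2+x+2$. This polynomial has discriminant 1556 and defines a totally complex field $K_4$. Its values at $0,\pm1,-2$ are $2,2,20$. Since the Minkowski bound is below 6, the class number is one. Also $\varepsilon(r)=(r+1)/(r-1)$ is a unit.

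The resolvent $\vartheta=r_1r_4+r_2r_3$ satisfies $\vartheta^3+\vartheta^2-9\vartheta-11=0$ and generates $K$, which has class number one. In $K_6$, the elements $1\pm r_1r_4$ and $r_1+r_4$ have relative norms $3\pm\vartheta$ and $-1-\vartheta$, and absolute norms $\pm2$ and $-2$. The unit $(3+\vartheta)/(3-\vartheta)$ has mixed signs, so the narrow class number of $K$ is at most 2. As $K_4$ and $K$ have the same discriminant, $K_6$ is the narrow class field. It therefore has odd class number.

By Lemma \ref{tame}, $G_\Q$ acts on $\bar U$ as on the $r_i$, fixing 5 and 6. Exactly one root lies in $\Q_2$, say $r_4\equiv2\,(8)$, and $r_1-1$ is a uniformizer of the cubic field $F=\Q_2(r_1)$. Exchanging 5 and 6 if necessary, $\bar U^\mu$ is spanned by $f_4+f_5=f_1+f_2+f_3$, and $\bar U^0$ by $f_1,f_2,f_3$. So two surfaces agree to level 1. By Remark \ref{S4}, it suffices to prove that $x_\xi=y_\xi=1$ at each level.

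By Lemma \ref{cond}, both classes are represented by units, and $\xi[f_1,f_4]=\xi[f_1,f_5]$ in $F$. Moreover $\sum_{i\le3}\xi(f_i,f_5)$ vanishes on $\cI_2$, so $\Nm_{F/\Q_2}y_\xi\equiv1\,(4)$. Since $\varepsilon(r_4)\equiv3\,(8)$ and $\varepsilon$ has norm 1, the class $y_\xi$ is $1$ or $-\varepsilon$.

The three elements of norm $\pm2$ above are units in $F$, so they generate the same prime of $K_6$. Hence
$$-1,\qquad\eta=\varepsilon(r_1)\varepsilon(r_4),\qquad\zeta=\frac{1+r_1r_4}{1-r_1r_4},\qquad\frac{1-r_1r_4}{r_1+r_4}$$
are units. In $F^\times/F^{\times2}$, the first three are $-1$, $3\varepsilon(r_1)$ and $5$. These are independent, or else $K_4(\sqrt{-\varepsilon})/K_4$ would be unramified. Of the four units, only the last is not $1$ modulo $(r_1-1)^2$. The unit rank of $K_6$ is 3, so its units modulo squares inject into $F^\times/F^{\times2}$. Thus $y_\xi=1$ gives $x_\xi=1$, while $y_\xi=-\varepsilon$ gives $x_\xi=\eta\zeta$, of absolute norm $-1$.

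In the latter case, $\sum_{i<j\le4}\xi(f_i,f_j)=\chi_{-1}$. On $\cI_2$ this sum equals $\sum_{i<j\le3}\xi(f_i,f_j)$, which depends only on the self-extension of $E=\bar U^0/\bar U^\mu$ defined by $\xi$. That extension is finite flat over $\Z_2$ and killed by 2. By \cite[Prop.~6.4]{Sc1}, as used in \cite[\S7.2]{BK1}, its field of points has conductor exponent at most 2 over $\Q_2(E)$. But $\chi_{-1}$ has exponent 4 there.
\end{proof}

\subsection{Conductor 427}
\begin{prop}\label{427}
Surfaces with $N=427$ and $D=-244$ are isogenous.
\end{prop}

\begin{proof}
{\em The lattice.} Here $K$ has class number one, $H=\{1,\epsilon\}$, $2=\lambda_1\lambda_2^2$ and 7 is inert. So every $\alpha_x$ is $\epsilon$, and $\bar B$ has character $\chi_{-7}$ by Lemma \ref{wild}. Lemma \ref{toric} gives $k=n=s(v)$. Take $U=T+2^{-n}\Z_2v$ and $z=2^{-n}z_7$. Then $\sigma_7-1$ is an even multiple of $\lr{\,\cdot\,,z}z$, and $\cD_7$ fixes $\bar z\notin\bar w^\perp$. So $\nu=1$.

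Let $r_i$ be the roots of $x^4-2x^3+3x^2-1$, of discriminant $-976$. The resolvent $\vartheta=r_1r_3+r_2r_4$ satisfies $\vartheta^3-3\vartheta^2+4\vartheta-8=0$ and generates $K$. We have $(\vartheta)=\lambda_2^3$, $(\vartheta-2)=\lambda_2^2$ and $\vartheta-2=(r_1+r_3-1)^2$. So $\vartheta-2$ represents $\epsilon$, and $G_\Q$ acts on $\bar U$ as on the $r_i$. Note that $\vartheta-2\equiv5\,(\lambda_1^3)$.

The quartic equals $(x^2-x+1)^2+2(x-1)$, so $e=f=2$ at 2. Since $\cI_2$ contains an odd permutation, we may number the roots so that it acts as $\lr{(1\,2),(3\,4)}$. Then $\cD_2$ is dihedral of order 8 on the roots, $U^0=(\cI_2-1)U$, and $\bar U^0$ is spanned by $f_1+f_2$ and $f_3+f_4$. Exchanging 5 and 6 if necessary, two surfaces agree to level 1 and have the same $\bar z$.

{\em Cocycles unramified at $7$.} Let $\xi$ be unramified outside $\{2,61\}$ and satisfy Lemma \ref{cond} with $p=61$. We claim that its class is $0$ or that of $\xi_1=\chi_{-1}\lr{\,\cdot\,,\bar w}\bar w$.

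Since $f_5\in\bar U^0$, the character of $y_\xi$ is unramified at all finite primes. The field $K_4$ has Minkowski bound below 4, no prime of norm 2 or 3, two real places and a unit $r_1$ of norm $-1$. So $y_\xi=1$.

Only $\lambda_2$ ramifies in $K_6/K$, so $K_6$ has odd class number and $x_\xi$ is the class of a unit. Let $\omega=r_1r_3$ and let $F=\Q_2(\omega)$ be the totally ramified quartic completion of $K_6$. As $\xi(f_1+f_2,f_3+f_4)$ vanishes on $\cD_2$, the norm $\Nm_{F/\Q_2}x_\xi$ is a square. This excludes $\Nm_{K_6/K}x_\xi=\pm\epsilon$. The units of $K_6$ modulo squares have dimension 4 and $\Nm\sqrt\epsilon=-\epsilon$, so those with relative norm $\pm1$ form a space of dimension 3. It contains the classes of $-1$, $\omega$ and $\vartheta$.

In $F$, the elements $2$ and $\omega^2-1=\omega\vartheta$ have valuations 4 and 6, so $\omega-1$ has valuation 3. Also $\omega\vartheta=(\omega-1)^2(1+\frac2{\omega-1})$. Hence each of $\omega,\vartheta,\omega\vartheta$ has the class of some $1+s$ with $s$ of valuation 1 or 3. Remark \ref{ordsq} now forces $x_\xi=\pm1$, which proves the claim.

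{\em Frobenius at $2$.} Let $\tau$ and $\delta$ be the trace and determinant of $\Phi_2$ on $U/U^0$. Then $\tau$ is even, $\tau\equiv t$ and $\delta\equiv P$ modulo 4. If $\tau\equiv2\,(4)$, then (\ref{weil}) gives $t=\pm2$ and $P=\pm1$. Since Frobenius is semisimple and not scalar on $U/U^0$, we must have $P=-1$. The roots for $t=2$ and $t=-2$ differ by a sign, so
\begin{equation}\label{same}
\text{all surfaces with }\tau\equiv2\,(4)\text{ have the same }\delta.
\end{equation}
Take for $A$ the Jacobian in \cite[Table 2]{BK1}. Its curve reduces to $y^2+(x^3+1)y=x^5+x^4$, with 5 points over $\F_2$ and 7 over $\F_4$. So $t=-2$, $P=-1$ and $(\tau,\delta)\equiv(2,3)\,(4)$.

For $\xi$ satisfying Lemma \ref{cond}(i), replacing $\rho$ by $(1+2^m\xi)\rho$ changes $(\tau,\delta)$ by $2^m\ell(\xi)$ modulo $2^{m+1}$, where $\ell(\xi)\in\F_2^2$ is linear in $\xi$ and independent of $m$. It depends only on the class of $\xi$, since $U/U^0$ is the module of $\cI_2$-coinvariants. As $\bar w\in\bar U^0$, we have $\ell(\xi_1)=0$.

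The elliptic curve $C\colon y^2+xy=x^3-2x+1$ has discriminant $-61$ and cubic field $K$, and $R=(1,0)$ generates $C(\F_2)\simeq\Z/4$. Its N\'eron model has connected fibers, so the fiber of the Poincar\'e bundle at $(R,R)$ is a free $\Z$-module of rank one. Either generator defines a principally polarized 1-motive \cite[\S10]{De}. Its Tate module $\rho_0$ has graded pieces $\Z_2(1)$, $T_2(C)$, $\Z_2$. It is unramified outside $\{2,61\}$, comes from an ordinary 2-divisible group at 2, and $\sigma_{61}$ acts as a transvection. The Kummer class of $R$ is non-trivial, hence is $\epsilon$. Changing the generator multiplies $\nu$ by $\chi_{-1}$, so for one choice $\rho_0\equiv\rho\,(2)$.

The proof of Lemma \ref{cond} applies to the resulting cocycle $\xi_0$. The unit roots for $\rho_0$ are 1 and that of $C$, so there $(\tau,\delta)\equiv(2,1)\,(4)$. Thus $\ell(\xi_0)=(0,1)$. By the claim, $\xi_0$ ramifies at 7, and its value at $\sigma_7$ is $\lr{\,\cdot\,,\bar z}\bar z$.

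{\em Induction.} Suppose that $A'$ agrees with $A$ to level $m$ and that their toric lines at 7 agree modulo $2^m$. Then (\ref{mono}), with $\kappa$ even, shows that $\xi_{\sigma_7}$ is a multiple of $\lr{\,\cdot\,,\bar z}\bar z$ and that $\xi_g(\bar z,\bar z)=0$ on $\cD_7$. If $\xi_{\sigma_7}\ne0$, the claim applies to $\xi+\xi_0$. Then $\ell(\xi)=(0,1)$, contradicting (\ref{same}). So the claim applies to $\xi$. The class of $\xi_1$ is excluded, because $\chi_{-1}$ is non-trivial on $\cD_7$. Hence $\xi$ is a coboundary, and Remark \ref{S4} aligns the toric lines modulo $2^{m+1}$.
\end{proof}

\appendix
\section{The conductors one by one}\numberwithin{equation}{section}
We use the following from \cite[Appendices A and B]{BK1}. An odd conductor $N<1000$ appears in their Table 1 or Table 2. For $N$ in Table 1, the non-trivial constituents of $A[2]$ are as displayed there. The module $A[2]$ is reducible for $N=249,295,389,427$. If it is irreducible for $N=353$, it is that of the listed Jacobian.

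For the $N\ne847$ of Theorem \ref{more}, there is thus one non-trivial constituent $E$, whose conductor is the largest prime factor of $N$. By \cite{An,ET}, the field $K$ is in Table \ref{tab}, or has $D=788$, or is one of three fields with $D=-1228$.

In the table, $\theta$ is a root of $f$ and $\delta=f'(\theta)$. Residues of $\theta$ and classes modulo 8 are taken at $\lambda$. The class number is 2 for $D=-283,-331$ and is 1 otherwise. The last column gives a prime $q=\gq\gq'$ and $\theta\bmod\gq$. In each such case, the first generator of $H$ is not a square modulo $\gq$.

\begin{table}[h]\caption{Cubic fields unramified at 2}\label{tab}
\small
\begin{tabular}{|r|l|c|l|c|c|c|}\hline
$D$&$f$&$\theta\ (32)$&generators of $H$&$\delta_\lambda$&inert&$q;\ \theta$\\\hline
$-59$&$x^3+2x-1$&3&$\theta\mapsto3$&5&3, 5&$13;\ -2$\\
$-83$&$x^3+x^2+x+2$&18&$-1-\theta\mapsto5$&1&3&$5;\ 1$\\
$-107$&$x^3-x^2+3x-2$&10&$1-\theta\mapsto7$&3&3&$5;\ 3$\\
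$-139$&$x^3-x^2+x+2$&26&$1+\theta\mapsto3$&1&5&\\
$-307$&$x^3-x^2+3x+2$&14&$-1-2\theta\mapsto3$&3&&\\
$-283$&$x^3+4x-1$&21&$\theta\mapsto5,\ 1-\theta\mapsto3$&7&&$3;\ -1$\\
$-331$&$x^3-x^2+3x-4$&28&$\theta^2-\theta\mapsto5,\ \theta\mapsto7$&3&&$3;\ -1$\\
$229$&$x^3-4x-1$&13&$\theta\mapsto5,\ \theta+2\mapsto7$&7&3&\\\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{more}]\hfill
\begin{enumerate}[I.]
\item Theorem \ref{family}(i) excludes 417, 649 and 749, and 921 when $D=-307$. The fields with $D=-1228$ have odd class number, so Lemma \ref{tame} excludes them. Theorem \ref{family}(ii) excludes 415, 535 and 767, and (iii) excludes 695. Proposition \ref{788} excludes 591 and 985.

\item For $N=531,747,963$, the reduction at 3 is totally toric. So the characteristic polynomial of $\Phi_3$ on $A[2]$ is a square. But 3 is inert in $K$, so it is $(X+1)^2(X^2+X+1)$.

\item For $N=849,993,687$, we have $Q=3$, and every $\alpha_x$ lies in $H$. This is clear for $D=229$. For $D=-283$ and $-331$, the generators $1-\theta$ and $\theta$ of $\lambda^2$ are not units times squares, so $\lambda$ is not principal. As $\lambda\gq$ is generated by $1+\theta$ and $2-\theta$ respectively, $\gq'$ is not a square in the class group, and no $\alpha_x$ has odd valuation there. For $D=229$, all of $\Delta$ is positive at the largest root, as required in \S\ref{Unr}.

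No non-trivial class in $H$ is a square at $\lambda$, so $A$ is in graph position. By Proposition \ref{two} and Lemma \ref{key}(iii), $n=k=2$ and $\alpha_v$ is the first generator of $H$. For 849 and 993, this contradicts Lemma \ref{toric}(iii). For 687, it contradicts Lemma \ref{entries}(iii), since $\bar B$ has character $\chi_{-3}$ and $\theta$ has mixed signs.

\item For $N=885$, both $q=3$ and $q=5$ are inert. So every $\alpha_x$ is $\theta$, the module $\bar B$ is non-trivial and $A$ is in graph position. By (\ref{frob}), $v'\in2^nM$. Hence $M/4M$ is unramified at $q$ and $v$ is an eigenvector of $\cD_q$ on $B/2^nB$. Thus $\beta_\lambda$ is 5 or 7. If $n\ge3$, Lemma \ref{loc} then shows that $\cD_2$ moves $\bar b_1$ and fixes $\bar b_2$. So $s(b_2)\ge1$, contradicting Lemma \ref{trace}.

If $n=2$, the character of $\bar B$ is $\chi_{-3}$ or $\chi_5$. Each is non-trivial on $\cD_3$ and on $\cD_5$, so $\bar v=\bar b_1$ for both primes. The character $\frac12[ab_1,b_1]\bmod2$ depends only on $\bar b_1$, so it is trivial on $\cD_3$ and $\cD_5$. By Lemma \ref{entries}(i) it is trivial, and Lemma \ref{loc} gives $\beta_\lambda=1$, a contradiction.

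\item For $N=847$, both constituents are $E=J_0(11)[2]$. Let $T$ be the stable lattice generated by $z_7$, so that $\bar z_7$ lies in no proper submodule of $\bar T$. As $E$ is unramified at 7, this forces $\sigma_7$ to be trivial on $\bar T$. By \cite[\S7]{Sc2}, the only non-split semistable extension of $E$ by $E$ over $\Z[1/11]$ is $J_0(11)[4]$. So $\bar T=E\oplus E$. But $\Phi_7$ is a transposition on $E$, so each vector it fixes, including $\bar z_7$, lies in a simple submodule.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{BK1} and Theorem \ref{more}, the conductors that occur are the eight listed. Uniqueness for 277, 349 and 461 is in \cite{BK2}.

Consider the other five. By \cite[Cor.~5.4]{BK1}, $A[2]$ has a non-trivial constituent. For 353 no cubic field is available, so $A[2]$ is irreducible and Proposition \ref{353} applies. For the rest, the available discriminants are $-83,-996$ for 249, $-59$ for 295, $1556$ for 389, and $-244,\pm1708$ for 427. In particular, the constituents are $\F_2,\F_2,E$. The fields with $D=-996,\pm1708$ have $Q=1$ and odd narrow class number, so Lemmas \ref{wild} and \ref{tame} exclude them. Propositions \ref{249}, \ref{389} and \ref{427} treat the others.
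\end{proof}

\end{document}
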